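\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\osc}{\mathop{\mathrm{osc}}\nolimits}
\newcommand{\var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\CP}{C^{\mathrm{Poi}}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sequential MCMC with almost disconnected modes]{Sequential Markov
Chain Monte Carlo methods with almost disconnected modes: error bounds and
an exponential barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}


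\begin{abstract}
We study sequential MCMC methods when the state space splits into metastable
components that still exchange particles. Assume rapid mixing inside the
components, and that no component gains weight by more than a factor $M$. We
prove polynomial error bounds for any number of components, provided the
light ones do not gain weight. If $k$ light components may gain weight, the
worst-case cost is $M^{\Theta(k)}$ for large $M$, and it can be exponential
already for $M=8$. The lower bounds hold for every black-box method that moves
its particles forward in time, whatever its selection rule. Simulated
tempering solves the same instances in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Evolving probability measures}
Let $(\mu_t)_{t\in[0,T]}$ be strictly positive probability measures on a
finite set $S$, continuously differentiable in $t$. The main example is
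tempering, $\mu_t\propto e^{-tU}\mu_0$. We can sample from $\mu_0$, and we
want to estimate $\ip{f}{\mu_T}=\sum_x f(x)\mu_T(x)$ for a function
$f:S\to[0,1]$. Following Eberle and Marinelli \cite{EM}, we set
\[
H_t:=-\frac{\partial}{\partial t}\log\mu_t,\qquad
\omega:=\sup_{t\le T}\osc(H_t),\qquad \Omega:=1+\omega T .
\]
Since $\ip{H_t}{\mu_t}=0$, we have $|H_t|\le\omega$.

Let $\L_t$ be Markov generators satisfying detailed balance w.r.t.\ $\mu_t$,
and let $\lambda_t>0$ be intensities, both piecewise continuous in $t$. The
Dirichlet form is $\EE_t(g,h)=-\ip{h\L_tg}{\mu_t}$, and
$\EE_t(g):=\EE_t(g,g)$.

\subsection{Particle system approximation}
We consider the particle system of \cite{EM}, a continuous-time version of the
sequential Monte Carlo (SMC) samplers of \cite{DMDJ}. It starts from $N$
independent samples of $\mu_0$. Each particle moves with generator
$\lambda_t\L_t$, and a particle at $x$ is replaced by a copy of any given
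particle at $y$ at rate $N^{-1}(H_t(x)-H_t(y))^+$. The estimators of $\mu_t$
are the empirical distribution $\eta^N_t$ and its reweighted version
\[
\nu_t^N=\exp\Big(-\int_0^t\ip{H_s}{\eta_s^N}\,ds\Big)\,\eta_t^N .
\]
The latter is unbiased, and $\ip{1}{\nu^N_T}$ is the usual estimate of the
normalizing constant divided by its true value.

\subsection{Quantitative bounds for multimodal measures}
The error bounds of \cite{EM} cover two cases: global mixing, and a fixed
partition into components that the dynamics never leaves. In the second case
the error is governed by the largest factor $M$ by which a component gains
weight. The first open problem in \cite[\S2.6]{EM} concerns the situation met
in applications, where components split over time and are only almost
disconnected.

There has been progress in several directions. Schweizer \cite{Sch} allows
splitting but no movement between components. Mathews and Schmidler \cite{MS}
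give finite sample bounds for kernels restricted to the components. Paulin,
Jasra and Thi\'ery \cite{PJT} bound the asymptotic variance when some movement
is allowed, and Han, Iyer and Slep\v{c}ev \cite{HIS} treat low-temperature
Langevin dynamics. Lee and Santana-Gijzen \cite{LS} allow arbitrary movement,
at a cost polynomial in the inverse of the smallest weight of a component.

For simulated tempering the smallest weight is not needed. Local mixing and a
bound on $M$, called \emph{persistence}, suffice \cite{WSH,GLR}. Whether SMC
and tempering are efficient on the same problems is discussed in \cite{MS}. In
\cite[\S2]{LS} it is suggested that a light component should matter only if
its weight increases. It is conjectured there that the smallest weight can be
replaced by a bottleneck coefficient such as $M$, or by a total variation of
the weights.

We prove the suggestion and disprove the bottleneck form of the conjecture.
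Under local mixing and persistence, the results are as follows.
\begin{itemize}
\item If light components do not gain weight, the particle system has
polynomial cost. The number of components and their smallest weight play no
role. If $k$ light components gain weight, the bound becomes exponential in
$k$ (Theorem \ref{thm:upper}).
\item This exponential dependence cannot be avoided by any sequential
black-box method. Exponential cost occurs even with $M=8$, polynomially many
components and very slow exchange between them (Theorem \ref{thm:lower}).
\item Simulated tempering is polynomial on the same instances (Proposition
\ref{prop:st}). Hence the ability to move particles back in time can save an
exponential factor.
\end{itemize}
To our knowledge, no exponential lower bound for SMC under these hypotheses
was known. A lower bound for myopic particle filters, in a model without MCMC
moves, is given in \cite{Gol}.

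The arguments draw on several earlier ideas. The upper bound combines the
martingales of \cite{MM,EM} with a truncation of the Feynman--Kac propagator,
in the spirit of the truncation in \cite{CD} for importance sampling. The
lower bounds exploit the fact that a time-inhomogeneous chain can drift far
from equilibrium although all its reversible measures are comparable, cf.\
\cite{SZ,HK}.

\subsection{Outline}
Section \ref{sec:mr} contains the results and two examples. In Section
\ref{sec:err} we bound the error of $\nu^N_T$ in terms of a killed
Feynman--Kac equation. Theorem \ref{thm:upper} is deduced in Section
\ref{sec:up}. Theorem \ref{thm:lower} and Proposition \ref{prop:st} are proved
in Section \ref{sec:low}, and the appendix treats the second example.

\section{Main results}\label{sec:mr}

\subsection{Components and persistence}
Let $(\PP_t)$ be partitions of $S$ such that $\PP_t$ refines $\PP_s$ for $s\le
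t$. Their elements are called \emph{components}. We write $\PP_t(x)$ for the
component of $x$, and $\Pi_t$ for conditional expectation given $\PP_t$ under
$\mu_t$. The partitions are not known to the algorithm. We assume:
\begin{itemize}
\item[(A1)] \emph{Local mixing.}
$\|g-\Pi_tg\|^2_{L^2(\mu_t)}\le \CP_t\,\EE_t(g)$ for all $g$ and $t$.
\item[(A2)] \emph{Persistence.}
$\mu_t(A)\le M\mu_s(A)$ for all $s\le t$ and $A\in\PP_s$.
\end{itemize}
These conditions do not restrict the movement between components.

\subsection{A non-asymptotic error bound}
Let $(\CC_t)$ be a second refining family of partitions whose elements, called
\emph{clusters}, are unions of components. The flux between clusters is
\[
\Phi:=\int_0^T\lambda_t\sum_{C\in\CC_t}\ \sum_{x\in C,\,y\notin C}
\mu_t(x)\L_t(x,y)\,dt .
\]
The choice $\CC_t=\{S\}$, with $\Phi=0$, is always possible.

Fix $w\in\,]0,1]$. A component $A\in\PP_t$ contained in the cluster $C$ is
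\emph{light} at time $t$ if $\mu_t(A)<w\mu_t(C)$. It is \emph{growing} if
$-\ip{H_t1_A}{\mu_t}$, the time derivative of its weight, is positive. Our
last assumption is:
\begin{itemize}
\item[(A3)] There are $k\ge0$ states $x_1,\dots,x_k$ such that, at any time,
each light growing component contains one of them.
\end{itemize}

\begin{thm}\label{thm:upper}
Assume (A1)--(A3). For $K\ge1$ set
\[
c:=\frac{KM}{w}\,(MK^2)^k,\qquad
R:=\omega^2\int_0^T\frac{\CP_t}{\lambda_t}\,dt .
\]
Then for all $N$ and all $f:S\to[0,1]$,
\begin{equation}\label{eq:main}
\E\big|\ip{f}{\eta_T^N}-\ip{f}{\mu_T}\big|\le
16\,\Omega\sqrt{\frac cN}+\frac{6\,\Omega(k+2)}{K}+3\sqrt{\Omega R}
+22\,\Omega c\,\Phi .
\end{equation}
The same bound holds for $\nu^N_T$.
\end{thm}

The proof is given in Section \ref{sec:up}. Making each term at most
$\varepsilon/4$ gives the following.

\begin{coroll}\label{cor}
Let $\varepsilon\in\,]0,1]$ and $K=24\,\Omega(k+2)/\varepsilon$. The error in
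\eqref{eq:main} is at most $\varepsilon$ if
\[
N\ge \frac{4096\,\Omega^2c}{\varepsilon^2},\qquad
\lambda_t\ge\frac{144\,\Omega\,\omega^2T}{\varepsilon^2}\,\CP_t,\qquad
\Phi\le\frac{\varepsilon}{88\,\Omega c}.
\]
In particular, for $k=0$ a number of particles of order
$\Omega^3M/(w\varepsilon^3)$ suffices.
\end{coroll}

\begin{rmk}\label{rmk:soft}
(i) With $\CC_t=\PP_t$, $w=1$ and $k=0$ we are in the disconnected situation
of \cite{EM,Sch}. No logarithmic Sobolev inequality is needed here, but we
obtain neither mean square bounds nor the rate $N^{-1/2}$.

(ii) The theorem extends to overlapping components as in \cite{LS}. Let
$\mu_t=\sum_i\alpha^i_t\mu^i_t$ be a finite mixture with
$|\partial_t(\alpha^i_t\mu^i_t)|\le\omega\,\alpha^i_t\mu^i_t$. Assume that
$\sum_i\alpha_t^i\var_{\mu^i_t}(g)\le\CP_t\EE_t(g)$, and that
$\alpha^i_t\le M\alpha^i_s$ for $s\le t$. If at most $k$ indices ever satisfy
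$\alpha^i_t<w$ and $\partial_t\alpha^i_t>0$ at the same time, then
\eqref{eq:main} holds with $\Phi=0$.
\end{rmk}

\subsection{Lower bounds for sequential schemes}
An \emph{instance} consists of measures $\mu_t\propto e^{-tU}\mu_0$, Markov
kernels $P_t$ reversible w.r.t.\ $\mu_t$, and a function $f:S\to[0,1]$. We set
$\L_t=P_t-I$.

A \emph{sequential scheme} is a randomized algorithm that keeps a list of
particles with time stamps and makes calls of two kinds:
\begin{itemize}
\item[(i)] add a particle with law $\mu_0$ and stamp $0$;
\item[(ii)] choose any particle $x$ in the list and any time $t\le T$
\emph{not smaller than its stamp}, and add a particle with law $P_t(x,\cdot)$
and stamp $t$.
\end{itemize}
For each particle the scheme is told $U(x)$ and $f(x)$. All its choices may
depend on everything seen so far, and all other computation is free.

The class contains SMC with any resampling rule and any adaptive schedule
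based on these observations. It also contains annealed importance sampling,
splitting, look-ahead by trial runs, and returns to an earlier particle.

\begin{thm}\label{thm:lower}
Let $\kappa\in\,]0,1]$, and let $n$, $M$, $Q$ be as in one of the following
cases:
\begin{itemize}
\item[(a)] $n\ge200$, $M=8$ and $Q=e^{n/72}/21$;
\item[(b)] $n\ge1$, $M\ge64n$ and $Q=(M/16n)^n/21$.
\end{itemize}
Then there are two instances with $T=\log3$, $\osc(U)=d$ and $|S|=O(n^2d)$,
where $d=O(n^5\kappa^{-2}\log^3M)$, having the following properties.
\begin{enumerate}
\item Both satisfy (A1) with $\CP_t=1$, and (A2).
\item In both, $P_t(x,S\setminus\PP_t(x))\le\kappa$ for all $x$ and $t$.
\item Any sequential scheme that estimates $\ip{f}{\mu_T}$ to within $1/10$
with probability at least $2/3$ in both instances makes at least $Q$ calls in
the worst case.
\end{enumerate}
In case (b), both instances satisfy (A3) with $\CC_t=\{S\}$, $w=1$ and
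$k=2n+2$.
\end{thm}

The proof is given in Section \ref{sec:low}. The particle system makes
$N(1+\int_0^T\lambda_t\,dt)$ calls on average. By Markov's inequality, this
number is at least of order $Q$ if its mean error is at most $1/40$ in both
instances.

Case (b) matches Theorem \ref{thm:upper}. If $M$ exceeds a fixed power of
$k/\kappa$, then the optimal cost of a sequential scheme on these instances is
$M^{\Theta(k)}$, and the particle system attains it.

\subsection{Comparison with simulated tempering}
Simulated tempering uses the same calls without the restriction on $t$ in
(ii). Let $m=\lceil\Omega\rceil$, $t_j=jT/m$, and
$\pi(j,x)\propto\theta_j\mu_{t_j}(x)$ for $0\le j\le m$, where
$\theta_j\in[1,3]$. Thus the normalizing constants need only be known up to a
factor $3$.

The chain holds with probability $1/2$. With probability $1/4$ it updates $x$
by $P_{t_j}$, or by a fresh sample from $\mu_0$ if $j=0$. Otherwise it makes a
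Metropolis step with proposal $j\pm1$. The next bound is essentially known
\cite{WSH,GLR}, and we include its short proof.

\begin{prop}\label{prop:st}
Under (A1) and (A2), the relaxation time of this chain is
$O\big(Mm^2(1+\sup_t\CP_t)\big)$.
\end{prop}

The start $\delta_0\otimes\mu_0$ has density $O(m)$ w.r.t.\ $\pi$, and level
$m$ has probability of order $1/m$. In Theorem \ref{thm:lower} the normalizing
constant at time $t$ is $((1+e^t)/2)^d$, up to a factor that varies by at most
$3$. Hence in case (a) simulated tempering needs a number of calls polynomial
in $n/\kappa$, while every sequential scheme needs at least $e^{n/72}/21$.

\subsection{Scope and examples}
The first example shows a gradual splitting into exponentially many
components. The second shows that the failure of SMC also occurs for an
explicit local dynamics.

\subsection*{Example 1. Successive splitting}
Let $S=\{0,1\}^n$ and $T=n$. Let $\mu_t$ be the product of Bernoulli laws with
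parameters $p^i_t\in[1/3,2/3]$, where $|\partial_tp^i_t|\le1$ and $p^i_t$ is
constant for $t\ge i+1$. Coordinate $i$ is refreshed at rate $1$ for $t<i-1$,
at an arbitrary rate for $t\in[i-1,i[$, and not at all afterwards.

For $t\in[j-1,j[$, define components by fixing the first $j$ coordinates and
clusters by fixing the first $j-1$. Then $\CP_t=1$, $M=4$, $w=1/3$, $k=0$,
$\Phi=0$ and $\omega\le5n$. Corollary \ref{cor} gives polynomial cost,
although there are eventually $2^n$ components, all of exponentially small
weight.

\subsection*{Example 2. A bounded perturbation of a product measure}
Let $\gamma_t$ be the binomial law on $\{0,\dots,d\}$ with parameter
$p_t=e^t/(1+e^t)$, for $0\le t\le T=\log3$. Its mean $y_t=dp_t$ increases from
$d/2$ to $3d/4$. Set
\[
r=128n(n+2),\qquad d=32(n+2)r,\qquad z_j=d/2+8r(j+1).
\]
For $1\le j\le n$, block $j$ is the set $\{z_{j-1},\dots,z_j-1\}$. On
$S=\{0,1\}^n\times\{0,\dots,d\}$ let
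\[
\mu_t(\sigma,z)\propto\gamma_t(z)W(\sigma,z),
\]
where $W=2^{\sigma_j}$ if $z$ lies in block $j$, and $W=1$ outside the blocks.

The dynamics proposes $z+1$ at rate $p_t(1-z/d)$ and $z-1$ at rate
$(1-p_t)z/d$, and accepts by the Metropolis rule for $W$. Whenever $z$ crosses
the edge between $z_{j-1}+4r$ and $z_{j-1}+4r+1$, the bit $\sigma_j$ is
redrawn and equals $1$ with probability $2/3$. This dynamics is reversible.

The components $\{\sigma\}\times\{0,\dots,d\}$ have weights within a factor
$2$ of $2^{-n}$ at all times, so $M=4$. Comparison with the Ehrenfest chain
gives $\CP_t\le6d$. Without the redraws the components would be disconnected,
and Corollary \ref{cor} would give polynomial cost. With them, we show in the
appendix that if $N$ and $\int_0^T\lambda_t\,dt$ are at most $e^{n/144}$, then
\begin{equation}\label{eq:ex2}
\mathbb{P}\big[\ip{1}{\nu^N_T}\le e^{-n/144}\big]\ge1-O(e^{-n/144}).
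\end{equation}
Thus the additional moves cause the normalizing constant to be underestimated
by an exponential factor.

\subsection{Open problems}
1) In our counterexamples, passages between components open and close again.
We do not know whether (A1) and (A2) suffice for some sequential scheme when
barriers can only rise.

2) Theorem \ref{thm:lower} is an oracle bound. It would be useful to know how
far back in time a particle method must be able to move in order to escape it.

\section{Errors of weighted empirical averages}\label{sec:err}
We drop the time index where no confusion can arise. Let $V_s\ge0$ be
continuous in $s$, and let $v$ solve the killed backward equation
\begin{equation}\label{eq:bw}
-\partial_sv=\lambda\L v-(H+V)v .
\end{equation}
Since $\partial_s\mu=-H\mu$, for any smooth function $F$ we have
\begin{equation}\label{eq:chain}
\frac{d}{ds}\ip{F(v)}{\mu}=\lambda\EE(v,F'(v))
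+\ip{H\,(vF'(v)-F(v))}{\mu}+\ip{VvF'(v)}{\mu}.
\end{equation}
Let $u$ be the solution of \eqref{eq:bw} with $u_T=1$. Taking $F(v)=v$ shows
that $\ip{u_s}{\mu_s}\le1$. The mass lost by killing is
\[
D:=\int_0^T\ip{Vu}{\mu}\,ds=1-\ip{u_0}{\mu_0}.
\]

\begin{prop}\label{prop:err}
If $u\le2c$ with $c\ge1$, then for all $f:S\to[0,1]$,
\[
\E\big|\ip{f}{\nu^N_T}-\ip{f}{\mu_T}\big|\le2D+8\,\Omega\sqrt{c/N}.
\]
\end{prop}

\begin{proof}
Let $v$ solve \eqref{eq:bw} with $v_T=f$, so that $0\le v\le u$. Write
$\Gamma(v)=\L v^2-2v\L v$. By \cite[Lemma 3.1]{EM} and the product rule, as in
\cite[Proposition 3.3]{EM}, the process
\[
\mathcal M_t=\ip{v_t}{\nu^N_t}-\ip{v_0}{\nu^N_0}-\int_0^t\ip{Vv}{\nu^N}\,ds
\]
is a martingale with increasing process
\[
\frac1N\int_0^t\Big(\lambda\ip{1}{\nu^N}\ip{\Gamma(v)}{\nu^N}
+\iint(H(x)-H(y))^+(v(x)-v(y))^2\,\nu^N(dx)\,\nu^N(dy)\Big)ds .
\]
Since $v\ge0$, the double integral is at most
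$\omega\ip{1}{\nu^N}\ip{v^2}{\nu^N}$. Therefore
\[
\langle\mathcal M\rangle_T\le\frac1N\,\sup_s\ip{1}{\nu^N_s}\,
\int_0^T\ip{\lambda\Gamma(v)+\omega v^2}{\nu^N}\,ds .
\]
Recall that $\E\nu^N_s=\mu_s$. As
$|\frac{d}{ds}\ip{1}{\nu^N}|\le\omega\ip{1}{\nu^N}$, the supremum has
expectation at most $\Omega$.

Next, $\ip{v^2}{\mu}\le2c$ and $\ip{\Gamma(v)}{\mu}=2\EE(v)$. Equation
\eqref{eq:chain} with $F(v)=v^2$ gives
$2\int_0^T\lambda\EE(v)\,ds\le1+2c\omega T$. So the last integral has
expectation at most $4c\Omega$. Lenglart's inequality
$\E|\mathcal M_T|\le3\,\E\langle\mathcal M\rangle_T^{1/2}$
\cite[Proposition IV.4.7]{RY} and the Cauchy--Schwarz inequality now yield
$\E|\mathcal M_T|\le6\,\Omega\sqrt{c/N}$.

Finally, $\ip{f}{\mu_T}=\ip{v_0}{\mu_0}+\int_0^T\ip{Vv}{\mu}\,ds$, and hence
\[
\ip{f}{\nu_T^N-\mu_T}=\ip{v_0}{\nu^N_0-\mu_0}+\mathcal M_T
+\int_0^T\ip{Vv}{\nu^N-\mu}\,ds .
\]
The first term has $L^1$ norm at most $\sqrt{2c/N}$, and the last at most
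$2D$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:up}
We let the killing rate depend on the solution. Let $u$ solve \eqref{eq:bw}
with $u_T=1$ and
\[
V=\omega\,(u/c-1)^+ .
\]
Since $H+V\ge0$ wherever $u\ge2c$, the maximum principle gives a unique
solution with $0<u\le2c$. Set $\rho_s=u_s\mu_s$, a measure of mass at most
one. It remains to bound $D$. The first two lemmas show that $u$ is nearly
constant on components, and that $\rho$ hardly moves between clusters.

\begin{lemma}\label{lm:loc}
One has
$\omega\int_0^T\|u-\Pi u\|_{L^1(\mu)}\,ds\le\sqrt{2\Omega R}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:chain} to $F(u)=u\log u-u+1$, which is nonnegative and
vanishes at $1$. We have $\EE(u,\log u)\ge4\EE(\sqrt u)$,
$\ip{H(u-1)}{\mu}\ge-\omega$ and $Vu\log u\ge0$. Hence
\[
4\int_0^T\lambda\EE(\sqrt u)\,ds\le\omega T .
\]
Let $X\sim\mu$, and let $X'$ be a conditionally independent copy of $X$ given
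its component. Factoring $u(X)-u(X')$ as a difference of squares gives
\[
\|u-\Pi u\|_{L^1(\mu)}\le\E|u(X)-u(X')|
\le\sqrt8\,\|\sqrt u-\Pi\sqrt u\|_{L^2(\mu)}
\le\big(8\,\CP\EE(\sqrt u)\big)^{1/2}.
\]
The claim follows by the Cauchy--Schwarz inequality in time.
\end{proof}

\begin{lemma}\label{lm:clu}
For every $s$, $\sum_{C\in\CC_s}(\rho_s(C)-\mu_T(C))^+\le2c\Phi$.
\end{lemma}

\begin{proof}
For $C\in\CC_s$ and $t\ge s$, detailed balance gives
\[
\frac{d}{dt}\rho_t(C)=\ip{1_C(Vu-\lambda\L u)}{\mu_t}
\ge-2c\,\lambda_t\sum_{x\in C,\,y\notin C}\mu_t(x)\L_t(x,y).
\]
Integrate over $[s,T]$ and sum over $C$, using that $\CC_t$ refines $\CC_s$.
\end{proof}

Next we choose a level $c_s$ that stays away from the inverse weights of the
components in (A3).

\begin{lemma}\label{lm:lev}
There is a nonincreasing step function $c_s\in[KM/w,c]$ such that, for all $s$
and $l\le k$, the number $c_s\,\mu_s(\PP_s(x_l))$ is either at most $1/K$ or
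at least $K$.
\end{lemma}

\begin{proof}
The function $b_l(s)=\sup_{t\ge s}\mu_t(\PP_t(x_l))$ is nonincreasing. By
(A2),
\[
b_l(s)/M\le\mu_s(\PP_s(x_l))\le b_l(s).
\]
Let $c^{(j)}=(KM/w)(MK^2)^j$ and $J_j(s)=\{l:c^{(j)}b_l(s)>1/K\}$. Let
$j=j(s)$ be the least integer $j\ge0$ with $|J_j(s)|\le j$. Then $j(s)\le k$,
and $j(s)$ is nonincreasing. Set $c_s=c^{(j(s))}$.

If $l\notin J_j(s)$, the first alternative holds. If $l\in J_j(s)$, then
$j\ge1$. Minimality gives $|J_{j-1}(s)|\ge j$, so $J_{j-1}(s)=J_j(s)$. Hence
$c_s\,\mu_s(\PP_s(x_l))\ge K^2c^{(j-1)}b_l(s)>K$.
\end{proof}

We are now ready to prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Consider the functions
\[
\psi_s(u)=\frac{u^2}{c_s+u},\qquad
\vartheta_s(u)=u\psi_s'(u)-\psi_s(u)=\frac{c_su^2}{(c_s+u)^2}.
\]
The function $\psi_s$ is convex and increasing in $u$, and it is nondecreasing
in $s$. Where $V>0$ we have $u>c_s$, so that $\psi_s'(u)\ge3/4$. Integrating
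\eqref{eq:chain} and using $\psi_T(1)\le1/K$, we get
\begin{equation}\label{eq:D}
\frac34\,D\le\frac1K-\int_0^T\ip{H\vartheta(u)}{\mu}\,ds .
\end{equation}
Since $|\vartheta'|\le8/27$, Lemma \ref{lm:loc} allows us to replace $u$ by
$\Pi u$ in the integral at a cost of at most $\frac12\sqrt{\Omega R}$.

On a component $A$ we have $\Pi u=\rho(A)/\mu(A)$. Only growing components
contribute with a positive sign, so
\[
-\ip{H\vartheta(\Pi u)}{\mu}\le\omega\sum_{A\ \mathrm{growing}}\Theta_A,
\qquad
\Theta_A:=\min\Big(\rho(A),\ \frac{\rho(A)^2}{c_s\mu(A)},\ c_s\mu(A)\Big).
\]
By (A3) and Lemma \ref{lm:lev}, there are at most $k$ light growing
components, and each has $\Theta_A\le1/K$.

Now let $A$ be a component that is not light, and let $C$ be its cluster. If
$\rho_s(C)\le2\mu_T(C)$, then $\rho_s(A)\le2M\mu_s(C)$ by (A2), and hence
\[
\Theta_A\le\frac{2M}{c_sw}\,\rho(A)\le\frac2K\,\rho(A).
\]
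Each remaining cluster satisfies $\rho_s(C)\le2(\rho_s(C)-\mu_T(C))^+$. By
Lemma \ref{lm:clu}, these clusters contribute at most $4c\Phi$ in total. Thus
\eqref{eq:D} gives
\[
\frac34\,D\le\frac{\Omega(k+2)}{K}+\frac12\sqrt{\Omega R}+4\,\Omega c\,\Phi .
\]
Proposition \ref{prop:err} now bounds the error of $\nu^N_T$. Since
$|\ip{f}{\eta^N_T-\nu^N_T}|\le|\ip{1}{\nu^N_T}-1|$, the error of $\eta^N_T$ is
at most $4D+16\,\Omega\sqrt{c/N}$. This proves \eqref{eq:main}.
\end{proof}

For Remark \ref{rmk:soft}(ii), write the integrand in \eqref{eq:D} as
\[
-\ip{H\vartheta(u)}{\mu}=\sum_i\ip{\vartheta(u)}{\partial_s(\alpha^i\mu^i)} .
\]
Replace $u$ by $\ip{u}{\mu^i}$ in the $i$-th term. The proof then goes through
with a single cluster, with $\alpha^i$ in place of $\mu(A)$ and
$\alpha^i\ip{u}{\mu^i}$ in place of $\rho(A)$.

\section{Proofs of Theorem \ref{thm:lower} and Proposition
\ref{prop:st}}\label{sec:low}
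The two instances will share one branching structure, and a sequential scheme
will see only this structure. Their initial laws differ exponentially little,
but the difference is amplified to order one. Persistence is obtained by
passing the amplification from one component to another.

\subsection{Networks and routings}
A \emph{network} is a layered directed multigraph with $m$ layers of edges and
a set $F$ of final vertices. Each edge $e$ has a \emph{factor} $g(e)>0$ and a
probability $p(e)$. The probabilities of the edges leaving a vertex sum to
one.

Let $a$ be a measure on paths $i=(e_1,\dots,e_m)$, with support $I$, and set
$a_j(i)=a(i)g(e_1)\cdots g(e_j)$. We call $a$ a \emph{routing with growth}
$G\ge1$ if:
\begin{itemize}
\item[(R1)] under $a_{j-1}$, the conditional law of $e_j$ given its initial
vertex is $p$;
\item[(R2)] $a_{j'}(i)\le Ga_j(i)$ for all $j\le j'$ and $i\in I$;
\item[(R3)] $1\le a_j(I)\le3$ for all $j$.
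\end{itemize}
Let $\phi(a)$ be the fraction of the mass of $a_m$ on paths that end in $F$.

\begin{lemma}\label{lm:real}
Let $a$ and $a'$ be routings with growth $G$ in the same network. Suppose that
their normalized laws of the first vertex differ by at most $\delta$ in total
variation. Let $\beta\ge\max(4,\log G)$ be an integer, and set
$b=\lceil\beta/\kappa\rceil$ and $d=64m^2(b+1)^2\beta$. Then each routing
yields an instance on $I\times\{0,\dots,d\}$, with $T=\log3$ and $\osc(U)=d$,
such that:
\begin{itemize}
\item[(i)] properties (1) and (2) of Theorem \ref{thm:lower} hold with $M=4G$;
\item[(ii)] every growing component contains a state $(i,d)$ with $i\in I$;
\item[(iii)] $|\ip{f}{\mu_T}-\phi|\le3e^{-2\beta}$;
\item[(iv)] for any sequential scheme making at most $Q$ calls, the two output
laws differ by at most $Q(\delta+6e^{-\beta})$ in total variation.
\end{itemize}
\end{lemma}

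\begin{proof}
\emph{Construction.} Let $\gamma_t$ and $y_t$ be as in Example 2, with the
present $d$. Set
\[
r=8m(b+1)\beta,\qquad z_j=d/2-r+2r(b+1)j .
\]
Then $r^2=\beta d$, $y_0=z_0+r$ and $y_T=z_m+r$. By Hoeffding's inequality,
each tail of $\gamma_t$ outside the \emph{window} $\{|z-y_t|<r\}$ has mass at
most $e^{-2\beta}$.

Let $j(z)$ be the largest $j\in\{1,\dots,m\}$ with $z_j\le z$, and let
$j(z)=0$ if there is none. Define
\[
\mu_t(i,z)=\gamma_t(z)\,a_{j(z)}(i)/Z_t,\qquad U(i,z)=-z .
\]
Here $Z_t\in[1,3]$ by (R3). Let $f(i,z)=1$ if $i$ ends in $F$ and $z\ge z_m$,
and $f(i,z)=0$ otherwise. Since $\gamma_T(z<z_m)\le e^{-2\beta}$, (iii) holds.

We divide time into $m$ phases. Phase $j$ consists of a \emph{mixing part},
where $z_{j-1}+r\le y_t<z_j-r$, followed by a \emph{weighting part}, where
$z_j-r\le y_t<z_j+r$. The time $T$ belongs to the last weighting part.

A state is \emph{active} at time $t$ if $z>y_t-r$. In phase $j$, the partition
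$\PP_t$ groups the active states according to $(e_1,\dots,e_j)$, and each
inactive state forms its own component. These partitions refine as $t$
increases. Let $\Pi'_t$ be the conditional expectation for the coarser
partition that groups the active states only by the initial vertex of $e_j$.
Set
\[
P_t=(1-\kappa)\Pi_t+\kappa\Pi_t'\ \text{ in mixing parts},\qquad
P_t=\Pi_t\ \text{ in weighting parts}.
\]
We say that a call \emph{leaks} if it uses $\Pi'_t$.

\smallskip
\emph{Proof of (i) and (ii).} Property (2) is clear. Since $\Pi'_t\le\Pi_t$ as
projections, (A1) holds with $\CP_t=1$.

The mean of $z$ under $\mu_t$ is at least $y_t-\frac32\sqrt d\ge y_t-r$. So
$H_t\ge0$ at inactive states, and their weights do not increase. This gives
(ii), and (A2) for the inactive components.

An active component at time $s$ has the form $J\times\{z>y_s-r\}$ with
$J\subset I$. By (R2), the function $h(z)=a_{j(z)}(J)$ satisfies
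\begin{equation}\label{eq:h}
h(z')\le Gh(z)\qquad\text{for } z\le z'.
\end{equation}
The laws $\gamma_t(\,\cdot\,|\,z>y_s-r)$ increase stochastically in $t$. So
between $s$ and any later time, the mean of $h$ under them grows by at most a
factor $G$. As $\gamma_s(z>y_s-r)\ge3/4$ and $Z_s/Z_t\le3$, (A2) follows with
$M=4G$.

\smallskip
\emph{Proof of (iv).} A call on an inactive state only returns a copy, and the
scheme can recognize such calls in advance. We therefore disregard them.

By \eqref{eq:h}, any other call of the second kind lands outside the current
window with probability at most $2Ge^{-2\beta}\le2e^{-\beta}$. For a sample
from $\mu_0$ this probability is at most $6e^{-2\beta}\le2e^{-\beta}$. We
condition each draw to land in its window, which changes the output law by at
most $2Qe^{-\beta}$.

Along a line of descent, the times of the calls are nondecreasing. A particle
created at time $t$ has $z<y_t+r$, so it is active at time $t'$ only if
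$y_{t'}<y_t+2r$. Hence a line skips no part of any phase. Moreover, it makes
at least $b$ calls in a mixing part before it reaches the following weighting
part.

In phase $j$, the calls act on $(e_j,z)$ as follows.
\begin{itemize}
\item In the mixing part, $j(z)=j-1$ on the window. The new $z$ is drawn from
$\gamma_t$ restricted to the window, independently of everything else. The
edge $e_j$ is kept unless the call leaks. In that case, by (R1), it is redrawn
from $p$ among the edges with the same initial vertex.
\item In the weighting part, $e_j$ is kept. The new $z$ is drawn on the window
with weights $\gamma_t(z)$ for $z<z_j$, and $\gamma_t(z)g(e_j)$ for
$z\ge z_j$.
\end{itemize}
The value of $f$ vanishes before the last weighting part, and there it is
determined by $(e_m,z)$.

These rules do not involve the routing. The routing enters only through the
first vertex of a new particle, and through the edge $e_j$ that a particle
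carries when it enters phase $j$. The initial vertex of this \emph{inherited}
edge is the first vertex if $j=1$, and the end of $e_{j-1}$ otherwise.

Define an ideal oracle by the same rules, with the first vertex drawn as for
$a$, and with each inherited edge replaced by a fixed edge out of the same
vertex. Say that a call in a weighting part is \emph{bad} if its line has not
leaked in that phase. Each conditioned oracle can be coupled with the ideal
one so that their answers agree until the first bad call. For $a'$ there is an
additional failure probability of at most $Q\delta$, due to the first
vertices.

It remains to bound the probability of a bad call in the ideal oracle. The
answers in a mixing part do not depend on the coins that decide whether calls
leak. We may therefore toss these coins only when they are needed. When a line
leaves a mixing part, go back along it and toss its coins. Stop on finding a
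leak, or on reaching a call examined before, whose edge is then already
determined.

If there has been no bad call so far, the present call can be bad only if at
least $b$ fresh coins all fail to leak. The conditional probability of this is
at most $(1-\kappa)^b\le e^{-\beta}$. So a bad call occurs with probability at
most $Qe^{-\beta}$. Adding the errors for both instances proves (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
In each case we construct routings with $\phi(a)-\phi(a')\ge0.22$, and we
choose $\beta$ with $e^{-\beta}\le\delta$. By Lemma \ref{lm:real}(iii), the
two values of $\ip{f}{\mu_T}$ differ by more than $1/5$. The output laws of a
successful scheme thus differ by at least $1/3$. By (iv), it makes at least
$1/(21\delta)$ calls.

\smallskip
\emph{Case (a).} The network has $n$ steps of two layers each, so $m=2n$.
Before step $j$, the vertices are labelled $q=0,\dots,n_j$, where
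$n_j=n-j+1$. We think of $q$ as the number of ones among $n_j$ unread bits.
\begin{itemize}
\item In the first layer a bit is read. The edge ``1'' leads from $q$ to
$q-1$, and has probability $q/n_j$ and factor $2$. The edge ``0'' leads from
$q$ to $q$, and has probability $1-q/n_j$ and factor $1$.
\item In the second layer, two parallel edges leave each vertex and preserve
its label. The edge ``halve'' has probability $2/3$ and factor $1/2$. The edge
``keep'' has probability $1/3$ and factor $1$.
\end{itemize}
Edges of probability zero are omitted, and $F$ consists of the final vertex
$0$. We add a disjoint reference path with all factors $1$, which has mass $1$
in both routings.

Let $\alpha_0$ be a measure on $\{0,1\}^n$ of mass at most one, such that
$\alpha_0(\sigma)$ is a nonincreasing function of the number $|\sigma|$ of
ones. Define measures on $\{0,1\}^{n-j}$ by
\[
\alpha_j(\sigma)=\tfrac23\,\alpha_{j-1}(0\sigma)
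+\tfrac43\,\alpha_{j-1}(1\sigma).
\]
They have the same two properties.

Distribute the bits according to $\alpha_0$, and read them in order. After a
$1$, always halve. After a $0$ in step $j$, with $\sigma$ still unread, halve
with probability
\[
\tfrac23\big(1-\alpha_{j-1}(1\sigma)/\alpha_{j-1}(0\sigma)\big)\in[0,1].
\]
This defines a measure on paths.

Suppose that, before step $j$, the weighted measure of the unread bits is
$\alpha_{j-1}$. By symmetry, (R1) holds in the first layer of the step. After
that layer, $\sigma$ has mass $\alpha_{j-1}(0\sigma)+2\alpha_{j-1}(1\sigma)$,
and exactly two thirds of this mass is halved. So (R1) holds in the second
layer, and $\sigma$ then has mass $\alpha_j(\sigma)$.

Every factor $2$ is followed by a factor $1/2$, so (R2) holds with $G=2$. The
total mass stays in $[1,5/2]$, and the final mass in $F$ is
\[
\sum_\sigma\alpha_0(\sigma)\,(4/3)^{|\sigma|}(2/3)^{n-|\sigma|}.
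\]

For $a$ take $\alpha_0=2^{-n}$, which gives $\phi(a)=1/2$. For $a'$ take
$\alpha_0=2^{-n}1_{\{|\sigma|\le7n/12\}}$. Hoeffding's inequality for the
binomial laws with parameters $1/2$ and $2/3$ shows that we may take
$\delta=e^{-n/72}$, and that $\phi(a')\le e^{-n/72}$. We choose $\beta=n$.

It remains to reduce the number of paths. The flows $a_{j-1}(e_j=e)$ are
$O(n^2)$ linear functions of $a$. They determine (R1), (R3), $\phi(a)$ and the
law of the first vertex. By Carath\'eodory's theorem, the same flows are
produced by a measure on $O(n^2)$ of the paths in $I$, and (R2) is preserved.
The same applies to $a'$.

\smallskip
\emph{Case (b).} Let $m=n$, $G=M/4$, $p=1/(4n)$ and
\[
\chi=\frac{Gp}{1-p}\ge\frac{M}{16n}\ge4,\qquad \xi_j=\chi^{j-n-1}.
\]
There are vertices $B_j$, $C_j$, $O_j$ for $1\le j\le n+1$, and
$F=\{C_{n+1}\}$. The edge $C_j\to C_{j+1}$ has probability $p$ and factor $G$.
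The other edges are $C_j\to O_{j+1}$, $O_j\to O_{j+1}$, $B_j\to B_{j+1}$ and
$B_j\to C_{j+1}$, all with factor $1$.

In both routings $B_1$ has mass $1+p\sum_{j=2}^{n+1}\xi_j$. The probabilities
at $B_j$ are chosen so that mass $p\xi_{j+1}$ passes from $B_j$ to $C_{j+1}$.
The routing $a$ also has mass $\xi_1$ at $C_1$, whereas $a'$ has none. Hence
we may take $\delta=(16n/M)^n$, and we choose $\beta=\lceil n\log M\rceil$.

Since $\xi_{j+1}=Gp\,\xi_j+p\,\xi_{j+1}$, the weighted mass at $C_j$ is
$\xi_j$ for $a$, and $(1-(1-p)^{j-1})\xi_j$ for $a'$. By (R1), a fraction $p$
of it must continue to $C_{j+1}$. This amount is at most $p\xi_j$. So for
$j\ge2$ we can take all of it from the mass that has just arrived from
$B_{j-1}$.

Then each path has at most one factor $G$, which gives (R2), and there are at
most $2n+2$ paths. The total mass is nondecreasing. It lies between $1$ and
$2+1/(\chi-1)\le7/3$, so $\phi(a)\ge3/7$. For $a'$, the final mass in $F$ is at
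most $np=1/4$, so $\phi(a')\le1/5$. Finally, (A3) follows from Lemma
\ref{lm:real}(ii). \qed

\subsection{Proof of Proposition \ref{prop:st}}
We index all objects by $j$ instead of $t_j$. At level $0$ we use the trivial
partition, and $\EE_0=\var_{\mu_0}$. Let $\|\cdot\|_j$ be the norm in
$L^2(\mu_j)$, and note that $e^{-1}\le\mu_{j+1}/\mu_j\le e$. For a function
$g(j,x)=g_j(x)$, the Dirichlet form of the chain is at least a constant times
$\Sigma/m$, where
\[
\Sigma=\sum_{j\le m}\EE_j(g_j)+\sum_{j<m}\|g_{j+1}-g_j\|^2_{j+1}.
\]
Write
\[
g_j-\ip{g_0}{\mu_0}=(g_j-\Pi_jg_j)+\sum_{l<j}(\Pi_{l+1}g_{l+1}-\Pi_lg_l).
\]
The $l$-th summand is constant on the components at level $l+1$. By (A2), its
norm in $L^2(\mu_j)$ is at most $\sqrt M$ times its norm in
$L^2(\mu_{l+1})$. The latter is at most
\[
\|g_{l+1}-\Pi_{l+1}g_{l+1}\|_{l+1}+\|g_{l+1}-g_l\|_{l+1}
+\sqrt e\,\|g_l-\Pi_lg_l\|_l .
\]
By (A1) and the Cauchy--Schwarz inequality,
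\[
\|g_j-\ip{g_0}{\mu_0}\|_j^2=O\big(Mm(1+\sup_t\CP_t)\,\Sigma\big).
\]
Averaging over $j$ gives the same bound for $\var_\pi(g)$. \qed

\appendix
\section{The estimate in Example 2}
Let $u$ solve \eqref{eq:bw} with $V=0$ and $u_T=1$, and set
$\rho_s=u_s\mu_s$. By detailed balance, $-\partial_s\rho=\lambda\rho\L$. So
$\rho_s$ is the law of the \emph{reversed chain}, which starts from $\mu_T$
and runs backward in time with generators $\lambda_s\L_s$. Let
\[
B=\{(\sigma,z):\ z<z_0,\ |\sigma|\le7n/12\}.
\]
Hoeffding's inequality gives $\mu_0(S\setminus B)=O(e^{-n/72})$. Hence all
initial particles lie in $B$ except with probability $O(e^{-n/144})$.

Given the initial particles, the expectation of $\ip{1}{\nu^N_T}$ is
$\ip{u_0}{\nu^N_0}$. On the event that they all lie in $B$, it therefore has
integral at most $\rho_0(B)$. By Markov's inequality, \eqref{eq:ex2} follows
once we show that $\rho_0(B)=O(e^{-n/72})$.

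The reversed chain starts with $z\ge z_n$, except with probability
$O(e^{-n})$. Let $\tau_j$ be the first time it reaches $z_{j-1}$. A redrawn
value of $\sigma_j$ does not influence the motion until $z$ next reaches an
endpoint of block $j$, so the draw can be postponed until then. The chain
crosses the middle edge of block $j$ between its last visit to the upper
endpoint and $\tau_j$. Hence the bits $\sigma_j(\tau_j)$ can be realized as
independent Bernoulli variables with parameter $2/3$. Their sum is at most
$7n/12$ with probability at most $e^{-n/72}$.

It remains to show that $\sigma_j$ is unlikely to change after $\tau_j$. Put
$a=z_{j-1}$, and recall that $y_s$ decreases along the reversed chain. Inside
a block, the ratio of the upward to the downward rate at $z$ is
\[
\frac{y_s(d-z)}{(d-y_s)z}.
\]
As long as $y_s\ge a+2r$, this ratio is at least $1+r/d$ for $a<z\le a+r$. The
supermartingale $(1+r/d)^{-z}$ shows that, during this period, an excursion
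below $a+r$ reaches $a$ with probability at most
\[
(1+r/d)^{-(r-1)}\le e^{-r^2/2d}=e^{-2n}.
\]
In the same way, once $y_s<a+2r$, an excursion above $a+3r$ reaches $a+4r$
with probability at most $e^{-2n}$.

The expected number of excursions is at most
$\int_0^T\lambda_t\,dt\le e^{n/144}$. So, except with probability
$O(ne^{-n})$, the following holds for every $j$: the time $\tau_j$ can occur
only after $y_s$ has fallen below $z_{j-1}+2r$, and from then on the chain
does not return to the middle edge of block $j$.

On this event, if the chain ends with $z<z_0$, its final bits are the
$\sigma_j(\tau_j)$. Hence $\rho_0(B)=O(e^{-n/72})$, as required.

\end{document}
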